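\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{The potentials for which extremal edges in random surfaces are rare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mi\l o\'s and Peled asked whether extremal gradients of random surfaces on general graphs are exponentially suppressed for essentially every potential. Cohen-Alloro and Peled proved this on bounded-degree graphs for monotone Lipschitz potentials. We show that the answer is negative in general and, under mild boundedness and integrability assumptions, determine exactly when it is positive: the property holds if and only if no two-terminal graph favours a non-zero height difference between its terminals. It thus holds for all monotone potentials, Lipschitz or not, and for all positive definite weights. It fails, already for a single edge of a bounded-degree planar graph, for every continuous potential which is not minimal at the origin. A Lipschitz potential has the property at all temperatures if and only if it is monotone. For the hammock potential we obtain the optimal exponent and the optimal dependence on the degree.
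\end{abstract}

\section{Introduction}

For which potentials is a random surface unlikely to have extremal gradients on many prescribed edges, uniformly in the underlying graph? Mi\l o\'s and Peled \cite{MP} needed such an estimate to prove delocalization in two dimensions. They obtained it on the torus, for very general potentials, from reflection positivity, and asked in \cite[Section~6]{MP} whether it persists on general graphs. Cohen-Alloro and Peled \cite{CAP} used a cluster algorithm to prove it on bounded-degree graphs when the potential is both Lipschitz and monotone. They recorded in \cite[Section~6]{CAP} the expectation that almost no restriction on the potential should be needed.

We show that the Lipschitz assumption can be removed, while monotonicity can be weakened but not removed, and we identify the exact condition that replaces it. Both directions rest on one observation. Graphs composed in series and in parallel can imitate interactions other than the given one. They can always imitate Gaussian interactions. If one of them favours a non-zero height difference, they can also imitate rigid rods.

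Several related results are known. Magazinov and Peled \cite{MaP} use a chessboard estimate for the gradients on the torus in their study of convex potentials. Sellke \cite{Sellke} dominates random surfaces on general graphs by Gaussian mixtures when $U'(x)\ge\min(\eps x,(1+\eps)/x)$ for $x>0$. Buchholz, Cotar and Schweiger \cite{BCS} prove Brascamp--Lieb inequalities and moment bounds for gradients on $\mathbb Z^d$ under the condition $U'(x)\ge\alpha x$ and further regularity. All of these concern monotone potentials, and we are not aware of an earlier counterexample to the question of \cite{MP}. Imitating one interaction by series and parallel copies of another is a familiar device, as in the stretching and thickening of Jaeger, Vertigan and Welsh \cite{JVW}. Our counterexamples are hierarchical graphs in the spirit of Berker and Ostlund \cite{BO}.

\subsection{Random surfaces}

Let $G=(V,E)$ be a finite, connected, simple graph and let $\emptyset\ne V_0\subseteq V$. Orient the edges arbitrarily and write $\nabla_e\varphi$ for the increment of $\varphi:V\to\R$ along $e$. Given an even measurable potential $U:\R\to(-\infty,\infty]$, put $f:=e^{-U}$. The random surface $\varphi$ is sampled from
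\[
 d\mu_{U,G,V_0}(\varphi):=\frac1Z\prod_{e\in E}f(\nabla_e\varphi)\prod_{v\in V_0}\delta_0(d\varphi_v)\prod_{v\notin V_0}d\varphi_v .
\]
Set $\bar f(x):=\sup_{|y|\ge|x|}f(y)$. We call $U$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] for some $K\in(0,\infty]$, $U$ is bounded on compact subsets of $(-K,K)$ and $U(x)=\infty$ for $|x|>K$;
\item[(A2)] $\bar f$ is bounded and integrable.
\end{enumerate}
These conditions ensure that $0<Z<\infty$. We normalize $\inf U=0$ throughout, so that $f\le1$. The potential is \emph{Lipschitz} if $K<\infty$ and \emph{monotone} if it is non-decreasing on $[0,\infty)$. Every monotone potential with $0<\int f<\infty$ is admissible, and so is every continuous real-valued potential with $\liminf_{x\to\infty}U(x)/\log x>1$. The \emph{hammock potential} is given by $f=\one_{[-1,1]}$.

\subsubsection{Extremal gradients}

For $F\subseteq E$ and $L>0$ let
\[
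 \Ext(F,L):=\{|\nabla_e\varphi|\ge L\text{ for all }e\in F\}.
\]
The following is the property asked about in \cite{MP}, restricted to bounded degrees as in \cite{CAP}.

\begin{definition}
An admissible potential has \emph{controlled gradients} if for all $\Delta$ and $\delta>0$ there is $L\in(0,K)$ such that $\P(\Ext(F,L))\le\delta^{|F|}$ for every $G$ of maximal degree at most $\Delta$, every $V_0$ and every $F\subseteq E$.
\end{definition}

A \emph{network} is a finite, connected, simple graph $H$ with two distinct, non-adjacent \emph{terminals} $o,o'$. Its \emph{partition function} is
\[
 Z_H(x):=\int\prod_{e\in E(H)}f(\nabla_e\varphi)\prod_{v\ne o,o'}d\varphi_v,\qquad\text{where }\varphi_o=0,\ \varphi_{o'}=x .
\]
This is a continuous function, proportional to the density of $\varphi_{o'}$ under $\mu_{U,H,\{o\}}$.

\begin{definition}
An admissible potential is \emph{centred} if $Z_H(x)\le Z_H(0)$ for every network $H$ and every $x\in\R$.
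\end{definition}

Let $r(F)$ be the largest size of a subset of $F$ which is a forest after $V_0$ is identified to a single vertex. If $G$ has maximal degree at most $\Delta$ and no edge of $F$ lies inside $V_0$, then $r(F)\ge|F|/\Delta$ (see Section~\ref{sec:upper}).

\begin{theorem}\label{thm:main}
An admissible potential $U$ has controlled gradients if and only if it is centred. More precisely:
\begin{enumerate}
\item[(a)] If $U$ is centred, there is $C=C(U)$ such that for all $G$, $V_0$, $F$ and $L>0$,
\begin{equation}\label{eq:main1}
 \P(\Ext(F,L))\le\bigl(C\tau(L)\bigr)^{|F|},\qquad\tau(L):=\int_0^\infty\min\{\bar f(x),\bar f(L)\}\,dx .
\end{equation}
If moreover $K<\infty$ and $G$ has maximal degree at most $\Delta$, then for $0<\eps<K$,
\begin{equation}\label{eq:main2}
 \P(\Ext(F,K-\eps))\le\bar f(K-\eps)^{|F|}\bigl(C^\Delta\eps\bigr)^{r(F)} .
\end{equation}
\item[(b)] If $U$ is not centred, there is $\Delta=\Delta(U)$ such that for every $L\in(0,K)$ there are a graph $G$ of maximal degree at most $\Delta$, a singleton $V_0$ and an edge $e$ with
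\[
 \P(|\nabla_e\varphi|\ge L)>\tfrac16 .
\]
If $K<\infty$, then $\frac16$ may be replaced by any $p<1$. Given any network $H_0$ with $Z_{H_0}(0)<\max Z_{H_0}$, the graphs may be built from single edges and copies of $H_0$ by series and parallel compositions.
\end{enumerate}
\end{theorem}

The bound \eqref{eq:main1} does not involve the degree. Thus a centred potential with $\bar f(L)\to0$ as $L\uparrow K$, and in particular one with $K=\infty$, has controlled gradients uniformly over \emph{all} graphs. The criterion is easy to apply in the following cases.

\begin{proposition}\label{prop:examples}
Let $U$ be admissible.
\begin{enumerate}
\item[(i)] If $U$ is monotone, or $f$ is continuous and positive definite, then $U$ is centred.
\item[(ii)] If $U$ is continuous at $0$ and $U(0)>\operatorname{ess\,inf}U$, then $U$ is not centred, and the graphs in Theorem~\ref{thm:main}(b) may be taken series--parallel, hence planar.
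\end{enumerate}
\end{proposition}

For instance, $x^4+\alpha x^2$ has controlled gradients if and only if $\alpha\ge0$. The potential $x^2+\alpha\cos x$ has them if and only if $\alpha\le2$; for $\alpha<0$ its weight is positive definite. The weight $f(x)=\frac13(1-|x|)_+(2+\cos20x)$ gives a non-monotone Lipschitz example with controlled gradients. The property fails for the hammock potential perturbed by $-\alpha x^2$, however small $\alpha>0$ is.

\subsubsection{Monotone potentials}

For monotone potentials with $K\le1$ and for $\eps\le\frac18$, \cite[Theorem~1.1]{CAP} states that
\begin{equation}\label{eq:CAP}
 \P(\Ext(F,1-\eps))\le\bigl(C(\Delta)\,\delta(U,\eps)\bigr)^{|F|/C(\Delta)},\qquad\delta(U,\eps):=\eps f(1-\eps)f(\tfrac34)^{-\Delta},
\end{equation}
and the proof there gives $C(\Delta)=2^{10\Delta+2}$. In the monotone case our constants can be made explicit.

\begin{theorem}\label{thm:monotone}
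Let $U$ be admissible and monotone, let $t>0$ satisfy $f(t)>0$, and let $G$ have maximal degree at most $\Delta$. Put $A:=\Delta/(2tf(t)^\Delta)$. If $r(F)=|F|$, then $(\nabla_e\varphi)_{e\in F}$ has a joint density bounded by $\prod_{e\in F}Af(x_e)$. Consequently, for every $F\subseteq E$ and $L>0$,
\[
 \P(\Ext(F,L))\le\Bigl(2A\int_L^\infty f\Bigr)^{r(F)} .
\]
\end{theorem}

Taking $t=\frac34$ replaces the right-hand side of \eqref{eq:CAP} by $(\frac43\Delta\,\delta(U,\eps))^{r(F)}$. For the hammock potential, $t=1$ gives
\begin{equation}\label{eq:hammock}
 \P(\Ext(F,1-\eps))\le(\Delta\eps)^{r(F)} .
\end{equation}

The exponent in \eqref{eq:hammock} is optimal. Let $G$ be bipartite with $V_0$ in one class, and let $F=E$, so that $r(F)=|V\setminus V_0|$. As in the example of $K_{n,n}$ in \cite{CAP}, confining the two classes to $[0,\frac\eps2]$ and $[1-\frac\eps2,1]$ shows that the probability is at least $(\eps/4)^{r(F)}$.

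The linear dependence on $\Delta$ is optimal as well. Join each of $v_1,\dots,v_k$ to its own vertex of $V_0$, let $F$ consist of these $k$ edges, and join $v_i$ to $v_{i+1}$ by $N$ paths of length two. Then $\Delta=2N+1$ bounds the degrees. The heights $x_i$ of the $v_i$ have density proportional to $\prod_{i<k}(1-|x_{i+1}-x_i|/2)^N$ on $[-1,1]^k$. This function has integral at most $2(4/(N+1))^{k-1}$, and it is at least $2^{-(k-1)}$ on $\pm[1-\eps,1]^k$ when $\eps\le1/N$. Hence the probability is at least $\eps(\Delta\eps/16)^{k-1}$.

Our last result shows that, among Lipschitz potentials, the monotonicity assumption of \cite{CAP} is exactly what is needed at all temperatures.

\begin{theorem}\label{thm:temperature}
Let $U$ be admissible and Lipschitz. If $U$ agrees almost everywhere with a monotone potential, then $\beta U$ has controlled gradients for all $\beta>0$. Otherwise, $\beta U$ fails to have controlled gradients for all sufficiently small $\beta>0$.
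\end{theorem}

\section{Networks and their limits}\label{sec:networks}

In this section $U$ is any admissible potential. We write $\gamma_s$ for the centred Gaussian density of variance $s$.

{\bf Weighted multigraphs.} Consider a finite connected multigraph without loops, with a bounded integrable weight $w_e$ on each edge. Let $Z(w)$ be the integral of $\prod_ew_e(\nabla_e\varphi)$ with one vertex pinned to height $0$. It does not depend on which vertex is pinned. The measure $\mu_{U,G,V_0}$ takes this form when we identify $V_0$ to a vertex $v_0$, keep multiple edges and discard loops. This does not change the degrees of the other vertices.

Using the gradients on a spanning tree $T$ as coordinates gives
\[
 |Z(w)|\le\prod_{e\in T}\|w_e\|_1\prod_{e\notin T}\|w_e\|_\infty .
\]
Every edge lies in some spanning tree. Hence, changing one weight at a time,
\begin{equation}\label{eq:continuity}
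 |Z(w)-Z(w')|\le B^{|E|-1}\sum_e\|w_e-w'_e\|_1
\end{equation}
whenever all the weights have $L^1$ and $L^\infty$ norms at most $B$.

Identifying the terminals of a network creates no loop, and $Z_H(x)$ is then obtained by translating the weights at $o'$. So $Z_H$ is bounded and, by \eqref{eq:continuity}, uniformly continuous. It is also even, positive at $0$ and integrable, and therefore vanishes at infinity.

{\bf Composition and limits.} Let $\cN$ be the set of positive multiples of the functions $Z_H$. Parallel composition multiplies partition functions and series composition convolves them. Thus
\[
 f*f\in\cN,\qquad\text{and}\qquad gg',\ g*g',\ f*g\in\cN\quad\text{for }g,g'\in\cN .
\]
Let $\cM$ be the weak closure, among probability measures on $\R$, of the measures with densities in $\cN$. Its members are even, and it is closed under convolution. Let $\cW$ be the set of positive multiples of bounded densities of members of $\cM$. Clearly $\mu*w\in\cW$ for $\mu\in\cM$ and $w\in\cW$.

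We shall use Laplace's principle in the following form. If $g\ge0$ is continuous, integrable, not identically zero and vanishes at infinity, then the densities $g^n/\int g^n$ are tight and their limit points are supported on the set of maximizers of $g$.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item[(i)] We have $\delta_0\in\cM$, $f\in\cW$ and $\gamma_s\in\cW$ for all $s>0$.
\item[(ii)] Every $w\in\cW$ is the $L^1$ limit of a uniformly bounded sequence of functions $g*g'$ with $g,g'\in\cN$ and $\int g*g'=\int w$. If $w$ is uniformly continuous, the convergence may also be taken uniform.
\item[(iii)] If $w,w'\in\cW$ and $\int ww'>0$, then $ww'\in\cW$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g_0:=(f*f)/(f*f)(0)$. By the Cauchy--Schwarz inequality, and since $f$ cannot be periodic, $g_0(x)<1$ for $x\ne0$. By (A2), $g_0(x)\le C\bar f(x/2)\le C'/|x|$. The densities
\[
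 \psi_n:=g_0^n\Big/\int g_0^n\in\cN
\]
converge weakly to $\delta_0$. So $\delta_0\in\cM$, and $f*\psi_n\to f$ in $L^1$ gives $f\in\cW$.

Let $\sigma_n^2$ be the variance of $\psi_n$, which is finite for $n\ge4$. For fixed $\eta>0$, the integral $\int_{|x|\ge\eta}x^2g_0^n$ decays exponentially in $n$, whereas the $n$th roots of $\int g_0^n$ and $\int x^2g_0^n$ tend to $1$. Hence $\sigma_n\to0$ and $\int_{|x|\ge\eta}x^2\psi_n=o(\sigma_n^2)$. By the Lindeberg central limit theorem, the $\lceil s/\sigma_n^2\rceil$-fold convolution of $\psi_n$ converges weakly to $\gamma_s$.

(ii) Assume $\int w=1$, and let the probability densities $g_j\in\cN$ converge weakly to $w$. Since $\psi_n$ is bounded and uniformly continuous, $g_j*\psi_n\to w*\psi_n$ uniformly as $j\to\infty$, and hence in $L^1$ by Scheff\'e's lemma. Moreover $\|w*\psi_n\|_\infty\le\|w\|_\infty$ and $w*\psi_n\to w$ in $L^1$, and also uniformly if $w$ is uniformly continuous. Take a diagonal sequence.

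(iii) The products of the approximations from (ii) lie in $\cN$ and converge to $ww'$ in $L^1$.
\end{proof}

In particular,
\begin{equation}\label{eq:Wcentred}
 \text{if $U$ is centred, then every uniformly continuous $w\in\cW$ is maximal at $0$.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(i) For monotone $U$, \cite[Theorem~1.4]{CAP} states that $|\varphi_v|$ has a non-increasing density for every unpinned vertex $v$ of every graph. So $Z_H$ is maximal at $0$.

If $f$ is continuous and positive definite, then so is the integrable function $\varphi\mapsto\prod_ef(\nabla_e\varphi)$ on $\R^{V(H)\setminus\{o\}}$. Its Fourier transform is therefore non-negative, and so is that of its marginal $Z_H$. As $Z_H$ is bounded and continuous, it is positive definite, and hence maximal at $0$.

(ii) Up to a constant, $f*\psi_n$ is the partition function of a series--parallel network. We have $f*\psi_n(0)\to f(0)$, while convergence in $L^1$ gives $\liminf\|f*\psi_n\|_\infty\ge\|f\|_\infty>f(0)$. For large $n$ this network can serve as $H_0$.
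\end{proof}

\section{Estimating extremal gradients for centred potentials}\label{sec:upper}

We prove Theorem~\ref{thm:main}(a). The definition of a centred potential concerns one height difference at a time. We pass to many edges by replacing their weights with Gaussians, which keeps us inside $\cW$ at every step.

\begin{lemma}\label{lem:comparison}
Let $U$ be centred. There are $s_0>0$ and $C_0\ge1$, depending only on $U$, with the following property. In any finite connected multigraph without loops, replacing the weight $f$ by $\gamma_{s_e}$, with $s_e\ge s_0$, on each edge $e$ of a set $B$ multiplies the partition function by at most $C_0^{|B|}$.
\end{lemma}

\begin{proof}
Fix an edge $e=\{u,v\}$ and weights from $\cW$ on all other edges. Let $Y(w)$ be the partition function when $e$ has weight $w$. It is linear and monotone in $w$. We claim that
\begin{equation}\label{eq:shift}
 Y(\gamma_s(\cdot-x))\le Y(\gamma_s),\qquad s>0,\ x\in\R .
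\end{equation}
If $e$ is a bridge, equality holds. Otherwise delete $e$, and attach a new vertex $o'$ to $v$ by an edge of weight $\gamma_s$. The left-hand side of \eqref{eq:shift} is the partition function of the resulting weighted multigraph with $\varphi_u=0$ and $\varphi_{o'}=\pm x$. If all weights lie in $\cN$, substituting the corresponding networks for the edges produces a network with terminals $u,o'$, so this function is maximal at $x=0$. The same follows for weights in $\cW$ from Lemma~\ref{lem:closure}(ii) and \eqref{eq:continuity}. This proves the claim.

Averaging \eqref{eq:shift} over a Gaussian $x$ shows that $Y(\gamma_s)$ is non-increasing in $s$. Fix $a\in(0,K)$ and put $s_0:=a^2/5$. For $|x|\ge a$ we have $\gamma_{s_0}(x)/\gamma_{2s_0}(x)\le\sqrt2e^{-5/4}<\frac12$, and on $[-a,a]$ the function $f$ is bounded below. Thus, for some $C_0\ge1$,
\[
 \gamma_{s_0}\le\tfrac12C_0f+\tfrac12\gamma_{2s_0} .
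\]
Applying $Y$ gives $Y(\gamma_{s_0})\le\frac12C_0Y(f)+\frac12Y(\gamma_{s_0})$. Hence $Y(\gamma_s)\le C_0Y(f)$ for all $s\ge s_0$. Apply this to the edges of $B$ one at a time, using that $f$ and all the $\gamma_s$ lie in $\cW$.
\end{proof}

We may assume that no edge of $F$ lies inside $V_0$, as the probabilities vanish otherwise. We identify $V_0$ to a vertex $v_0$.

{\bf Proof of \eqref{eq:main1}.} For $0<\theta<1$ let
\begin{equation}\label{eq:ell}
 \ell(\theta):=\sup\{x\ge0:\bar f(x)>\theta\},
\end{equation}
and put $\ell'(\theta):=\max\{\ell(\theta),\sqrt{s_0}\}$. Since $\one_{[-a,a]}\le\sqrt{2\pi e}\,a\gamma_{a^2}$ for all $a>0$,
\[
 f(x)\one_{\{|x|\ge L\}}\le\min\{\bar f(x),\bar f(L)\}\le\sqrt{2\pi e}\int_0^{\bar f(L)}\ell'(\theta)\,\gamma_{\ell'(\theta)^2}(x)\,d\theta .
\]
Insert this bound on each edge of $F$ and apply Lemma~\ref{lem:comparison} under the integrals. We obtain
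\[
 \P(\Ext(F,L))\le\Bigl(C_0\sqrt{2\pi e}\int_0^{\bar f(L)}\ell'\Bigr)^{|F|}\le\Bigl(C_0\sqrt{2\pi e}\,\bigl(\tau(L)+\sqrt{s_0}\,\bar f(L)\bigr)\Bigr)^{|F|} .
\]
Finally, $\tau(L)\ge\bar f(L)\int_0^\infty\bar f$ because $\bar f\le1$. This proves \eqref{eq:main1}.

{\bf Proof of \eqref{eq:main2}.} Let $F'\subseteq F$ be a forest with $r:=r(F)$ edges. Root each of its trees, at $v_0$ if the tree contains $v_0$. Let $W$ be the set of the $r$ non-root vertices of these trees, and let $B$ be the set of edges meeting $W$. By maximality of $F'$, each edge of $F$ joins two vertices of one tree, so $F\subseteq B$. In particular $|F|\le|B|\le\Delta r$.

Put $L:=K-\eps$. Choose $C_1\ge1$ such that $C_1\gamma_{s_0}\ge1$ on $[-K-1,K+1]$. Let $\xi\in[0,1]^W$, extended by zero to the other vertices. Then $|\nabla_e\xi|\le1$ on $B$ and $\nabla_e\xi=0$ off $B$. Writing $\psi:=\varphi+\xi$, we have
\[
 \one_{\Ext(F,L)}\prod_ef(\nabla_e\varphi)\le\bar f(L)^{|F|}C_1^{|B|}\prod_{e\in B}\gamma_{s_0}(\nabla_e\psi)\prod_{e\notin B}f(\nabla_e\psi)\prod_{e\in F'}\one_{\{L\le|\nabla_e\psi-\nabla_e\xi|\le K\}} .
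\]
Integrate over $\varphi$ and $\xi$, and change variables to $(\psi,\xi)$. The map $\xi\mapsto(\nabla_e\xi)_{e\in F'}$ on $\R^W$ has determinant $\pm1$. So, for fixed $\psi$, the last product has $\xi$-integral at most $(2\eps)^r$. The remaining integral over $\psi$ is bounded by Lemma~\ref{lem:comparison}, which yields
\[
 \P(\Ext(F,L))\le\bar f(L)^{|F|}(C_0C_1)^{\Delta r}(2\eps)^r .
\]
This proves \eqref{eq:main2}.

It follows that a centred potential has controlled gradients. If $K=\infty$, use \eqref{eq:main1} and the fact that $\tau(L)\to0$ as $L\to\infty$. If $K<\infty$, use \eqref{eq:main2} and $r(F)\ge|F|/\Delta$.

\section{Monotone potentials}

\subsection{Proof of Theorem~\ref{thm:monotone}}

We use the decomposition into inhomogeneous hammock potentials from \cite[Section~4]{CAP}, which is an instance of the Edwards--Sokal representation \cite{ES}.

We may assume that $f(0+)=1$, since dividing $f$ by $f(0+)$ away from $0$ preserves the measure and does not increase the claimed bound. We may likewise assume that $f$ is left-continuous on $(0,\infty)$. With $\ell$ as in \eqref{eq:ell}, we then have
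\begin{equation}\label{eq:layers}
 f(x)=\int_0^1\one_{\{|x|\le\ell(\theta)\}}\,d\theta,\qquad x\in\R,
\end{equation}
where $\ell$ is positive and non-increasing, and $\ell(\theta)\ge t$ for $\theta<f(t)$. By the Brunn--Minkowski inequality, the volume of the parallel sections of a centrally symmetric convex set is an even, log-concave function of the displacement. It is therefore maximal at $0$ and non-increasing along rays.

Identify $V_0$ to $v_0$. Write $Z_\Gamma$ for the partition function of a multigraph $\Gamma$ with all weights $f$, and $\Gamma/F$ for the contraction of a forest $F$. Loops have weight $f(0)=1$ and may be discarded. Apply \eqref{eq:layers} to the edges outside $F$, and use the maximality of central sections. This shows that the density of $(\nabla_e\varphi)_{e\in F}$ is at most
\[
 \frac{Z_{G/F}}{Z_G}\prod_{e\in F}f(x_e).
\]

It remains to show that $Z_{G/F}\le A^{|F|}Z_G$. Root the trees of $F$ as in Section~\ref{sec:upper}, and contract their edges in order of increasing distance from the roots. At each step, the endpoint of the contracted edge that is farther from the root is unpinned and has not yet been merged, so it has degree at most $\Delta$. It thus suffices to prove that
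\begin{equation}\label{eq:contract}
 Z_{\Gamma/e}\le AZ_\Gamma\qquad\text{if $e=\{v,w\}$, the vertex $w$ is unpinned and $\deg(w)\le\Delta$.}
\end{equation}

Let $m\ge1$ be the number of edges joining $v$ and $w$. Let $B$ be the set of the other edges at $w$, oriented towards $w$, so that $|B|\le\Delta-m$. With $x=\varphi_w-\varphi_v$,
\[
 Z_\Gamma=\int f(x)^mY(x)\,dx ,
\]
where $Y(x)$ is the partition function of $\Gamma/e$ with weight $f(\cdot+x)$ on the edges of $B$. In particular $Y(0)=Z_{\Gamma/e}$. By \eqref{eq:layers}, $Y(x)=\int Y_\theta(x)\,d\theta$, where $\theta$ has one coordinate in $(0,1)$ for each edge of $\Gamma/e$. Here $Y_\theta(0)$ is the volume of the symmetric polytope $\{|\nabla_b\varphi|\le\ell(\theta_b)\text{ for all }b\}$.

Suppose that $|x|\le t$ and that $\theta_b<f(t)$ for all $b\in B$. For a uniform point of the polytope and $b\in B$, the gradient $\nabla_b\varphi$ has an even unimodal density supported in $[-\ell(\theta_b),\ell(\theta_b)]$. So $|\nabla_b\varphi+x|>\ell(\theta_b)$ has probability at most $|x|/(2t)$. A union bound gives
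\[
 Y_\theta(x)\ge\Bigl(1-\frac{(\Delta-1)|x|}{2t}\Bigr)_+Y_\theta(0).
\]
Since $Y_\theta(0)$ is non-increasing in each coordinate of $\theta$, its integral over these $\theta$ is at least $f(t)^{|B|}Y(0)$. Therefore
\[
 Z_\Gamma\ge f(t)^\Delta Z_{\Gamma/e}\int_{-t}^t\Bigl(1-\frac{(\Delta-1)|x|}{2t}\Bigr)_+dx\ge\frac{2t}\Delta f(t)^\Delta Z_{\Gamma/e},
\]
which is \eqref{eq:contract}. The bound for a general $F$ follows by passing to a forest with $r(F)$ edges.\qed

\subsection{Proof of Theorem~\ref{thm:temperature}}

The first statement follows from Theorem~\ref{thm:main}(a) and Proposition~\ref{prop:examples}(i). For the second, rescale so that $K=1$. By Theorem~\ref{thm:main}(b), it suffices to show that if $\beta U$ is centred along a sequence $\beta\downarrow0$, then $U$ agrees almost everywhere on $(0,1)$ with a non-decreasing function. All limits below are taken along this sequence.

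The idea is to move the wall at $1$ to an arbitrary position $a\in(0,1)$ and use it to test $U$. Put
\[
 f_\beta:=e^{-\beta U},\qquad N:=\lceil\beta^{-1/2}\rceil,\qquad s:=\frac{(1-a)^2}{2\log N},\qquad g:=(f_\beta*\gamma_s)^N .
\]
Then $0\le g\le1$, and $g$ belongs to the class $\cW$ of $\beta U$. For fixed $y>0$,
\[
 q(y):=\int_y^\infty\gamma_s=N^{-y^2/(1-a)^2+o(1)} .
\]

If $|y|<a$, choose $b<1$ with $b-|y|>1-a$. By (A1), $f_\beta*\gamma_s(y)\ge e^{-O(\beta)}(1-2q(b-|y|))$. Since $N\beta\to0$ and $Nq(b-|y|)\to0$, it follows that $g(y)\to1$.

If $a<a'<1$, then for some $c>0$, all small $\beta$ and all $|y|\ge a'$, we have $f_\beta*\gamma_s(y)\le1-q(1-a')\le1-N^{c-1}$. Therefore
\[
 \int_{|y|\ge a'}g\le2(1-N^{c-1})^{N-1}=o(\beta).
\]
In particular $g\to\one_{[-a,a]}$ in $L^1$.

Now let $0<x<\min\{a,1-a\}$, and choose $a'\in(a,1-x)$. By \eqref{eq:Wcentred} and (A1),
\begin{align*}
 0\ge f_\beta*g(x)-f_\beta*g(0)&=\int_{-a'}^{a'}\bigl(f_\beta(x+y)-f_\beta(y)\bigr)g(y)\,dy+o(\beta)\\
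 &=-\beta\int_{-a}^a\bigl(U(x+y)-U(y)\bigr)\,dy+o(\beta).
\end{align*}
For the odd function $P(y):=\int_0^yU$, this says that $P(a+x)+P(a-x)\ge2P(a)$. Thus $P$ is continuous and midpoint convex on $(0,1)$, hence convex. Its derivative, which equals $U$ almost everywhere, is non-decreasing.\qed

\section{Graphs on which extremal gradients are not rare}

We prove Theorem~\ref{thm:main}(b). Fix a network $H_0$ with $Z_{H_0}(0)<\max Z_{H_0}$. In this section we only consider networks built from single edges and copies of $H_0$ by series and parallel compositions, and we restrict $\cN$, $\cM$ and $\cW$ accordingly. Lemma~\ref{lem:closure} remains valid, as its proof uses no other operations.

A \emph{$\Delta$-network} is such a network with all degrees at most $\Delta$ and both terminal degrees at most $\Delta-1$. Let $\cN_\Delta$ be the corresponding subset of $\cN$. The proof has three steps.

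{\bf Rigid rods.} Put $\rho_a:=\frac12(\delta_a+\delta_{-a})$. A network imitating $\rho_a$ holds its terminals at height difference $\pm a$.

\begin{lemma}\label{lem:rods}
There is $b>0$ such that $\rho_a\in\cM$ for all $0<a<b$.
\end{lemma}

{\bf Escape with bounded degrees.} Rods placed in series may fold back on each other. We prevent this by using rods of two lengths, and we restore the lost precision at each step by a bounded number of parallel copies.

\begin{lemma}\label{lem:escape}
There are $\Delta\ge3$ and probability densities $z_k\in\cN_\Delta$ such that $z_k\to0$ uniformly on compact sets, while for every $\eta>0$,
\[
 \inf_k\sup_{x\in\R}\int_x^{x+\eta}z_k>0 .
\]
\end{lemma}

{\bf Control of one gradient prevents escape.}

\begin{lemma}\label{lem:noescape}
Let $\Delta\ge3$, $0<L<K$ and $0<p<1$, with $p=\frac16$ if $K=\infty$. Suppose that $\P(|\nabla_e\varphi|\ge L)\le p$ for every edge $e$ of every graph obtained by joining the terminals of a $\Delta$-network with a new path, where $V_0=\{o\}$. Then there are $r_0,\eta,C>0$ such that
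\[
 \int_x^{x+\eta}g\le C\int_{-r_0}^{r_0}g\qquad\text{for all }g\in\cN_\Delta,\ x\in\R .
\]
\end{lemma}

{\bf Proof of Theorem~\ref{thm:main}(b).} Take $\Delta$ from Lemma~\ref{lem:escape}. The densities $z_k$ violate the conclusion of Lemma~\ref{lem:noescape}, so its hypothesis fails for all the allowed $L$ and $p$. The graphs in that hypothesis are simple, have maximal degree at most $\Delta$, and are built by series and parallel compositions as required.\qed

\subsection{Proof of Lemma~\ref{lem:rods}}

By Laplace's principle applied to $Z_{H_0}$, some $\mu\in\cM$ has compact support not containing $0$. Let $b>0$ be the smallest positive point of this support. By Lemma~\ref{lem:closure}, $(\mu*\gamma_s)\gamma_{s'}\in\cW$ for all $s,s'>0$. Normalizing, and letting first $s\to0$ and then $s'\to0$, gives $\rho_b\in\cM$.

Given $a\in(0,b)$, choose $s$ with $a=b\tanh(ab/s)$. The function $\rho_b*\gamma_s\in\cW$ is proportional to $e^{-x^2/2s}\cosh(bx/s)$, whose logarithmic derivative is $(b\tanh(bx/s)-x)/s$. Since $\tanh$ is strictly concave on $[0,\infty)$, its only maximizers are $\pm a$. Its powers lie in $\cW$, so Laplace's principle gives $\rho_a\in\cM$.\qed

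\subsection{Proof of Lemma~\ref{lem:escape}}

Fix a small absolute constant $0<\eps<1/864$; the constants implicit in $O(\eps)$ below are absolute. Choose $a\ge2$ with $e^{-(a-1)^2}\le\eps$, and an integer $d\ge1$ with $432\cdot(0.9)^{d-1}\le\eps$. The statement is invariant under rescaling the heights, so we may assume that $b>5a$ in Lemma~\ref{lem:rods}.

Write $\gamma(x):=e^{-x^2/2}$ and
\[
 G_i(x):=\gamma(x-ia)+\gamma(x+ia),\qquad i=1,2 .
\]
These functions lie in $\cW$. By Lemma~\ref{lem:closure}(ii), there are $g_i=g_i'*g_i''$ with $g_i',g_i''\in\cN$,
\[
 \|g_i-G_i\|_\infty\le\eps\qquad\text{and}\qquad\int g_i=2\sqrt{2\pi}<6 .
\]

Put $I(p):=[p-\frac12,p+\frac12]$. Say that an even probability density is \emph{located at} $p$ if, outside $I(p)\cup I(-p)$, both its supremum and its integral are at most $\eps$. Approximating $\rho_{4a}*\gamma_s$ and $\rho_{5a}*\gamma_s$ for small $s$, we find $z_0,z_1\in\cN$ located at $p_0:=4a$ and $p_1:=5a$. For $k\ge1$ define
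\[
 \Phi_k:=4\,(g_1*z_k)(g_2*z_{k-1}),\qquad z_{k+1}:=\Phi_k^d\Big/\int\Phi_k^d .
\]

{\bf The degrees.} Let $D$ bound the degrees in fixed networks realizing $z_0$, $z_1$ and the $g_i',g_i''$. Realize $z_{k+1}$ by $2d$ branches in parallel. Half of them consist of the networks of $g_1',z_k,g_1''$ in series, in this order, and the other half of the networks of $g_2',z_{k-1},g_2''$. The new terminals have degree at most $2dD$. Each terminal of an inner copy of $z_k$ or $z_{k-1}$ gains at most $D$ edges and becomes an interior vertex, so it never gains any more. By induction, $z_k\in\cN_\Delta$ for all $k$, with $\Delta:=(2d+1)D$.

{\bf The location.} We show by induction that $z_k$ is located at a point $p_k\ge4a$, with $|p_k-p_{k-1}-a|\le1$ for $k\ge1$. Assume this up to index $k$.

Let $\nu_k$ be $z_k$ conditioned on $I(p_k)$, and let $\check\nu_k$ be its reflection in the origin. Then $z_k$ is within $2\eps$ of $\frac12(\nu_k+\check\nu_k)$ in $L^1$. Hence, uniformly on $\R$,
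\[
 \Phi_k=\bigl(G_1*(\nu_k+\check\nu_k)\bigr)\bigl(G_2*(\nu_{k-1}+\check\nu_{k-1})\bigr)+O(\eps).
\]
Each factor is a sum of four functions $\gamma*\nu$, with $\nu$ a probability measure supported in an interval $I(m)$. Put $m_1:=p_k+a$ and $m_2:=p_{k-1}+2a$, so that $|m_1-m_2|\le1$ and $m_1,m_2\ge5a$. The centres $m$ are
\[
 \pm m_1,\ \pm(m_1-2a)\quad\text{in the first factor},\qquad\pm m_2,\ \pm(m_2-4a)\quad\text{in the second.}
\]
Apart from the pairs $(m_1,m_2)$ and $(-m_1,-m_2)$, a centre of the first list is at distance at least $2a-1$ from a centre of the second. Since $\gamma(x-y)\gamma(x-y')\le e^{-(y-y')^2/4}$, each of the other fourteen products is at most $e^{-(a-1)^2}\le\eps$. Thus
\begin{equation}\label{eq:Phi}
 \Phi_k(x)=\Psi(x)+\Psi(-x)+O(\eps),\qquad\Psi:=(\gamma*\nu')(\gamma*\nu''),
\end{equation}
where $\nu'$ and $\nu''$ are probability measures supported in $I(m_1)$ and $I(m_2)$.

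For $\nu$ supported in $I(m)$, let $X$ have law proportional to $\gamma(x-y)\nu(dy)$. Then
\[
 (\log\gamma*\nu)'(x)=\mathbb EX-x,\qquad(\log\gamma*\nu)''(x)=\operatorname{Var}X-1\in[-1,-\tfrac34].
\]
So $\Psi$ has a unique maximizer $p_{k+1}$, and it lies within $\frac12$ of $\frac12(m_1+m_2)$. In particular $|p_{k+1}-p_k-a|\le1$. The maximum $A$ of $\Psi$ satisfies $1\ge A\ge\Psi(\frac12(m_1+m_2))\ge e^{-1}$, and
\[
 Ae^{-(x-p_{k+1})^2}\le\Psi(x)\le Ae^{-\frac34(x-p_{k+1})^2}.
\]
In particular $\Psi(-x)\le\eps$ for $x\ge0$. Note that $e^{-3/16}<0.83$ and $e^{-1/64}>0.98$. If $\eps$ is small enough, \eqref{eq:Phi} therefore gives
\begin{align*}
 &\Phi_k\le0.85A&&\text{outside }I(p_{k+1})\cup I(-p_{k+1}),\\
 &\Phi_k\ge0.95A&&\text{within distance $\tfrac18$ of }\pm p_{k+1}.
\end{align*}
Hence $\int\Phi_k^d\ge\frac12(0.95A)^d$, and
\begin{equation}\label{eq:zbound}
 z_{k+1}\le2\Bigl(\frac{\Phi_k}{0.95A}\Bigr)^d\le2(3\Phi_k)^d .
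\end{equation}
Outside $I(p_{k+1})\cup I(-p_{k+1})$, the first inequality gives $z_{k+1}\le6\cdot(0.9)^{d-1}\Phi_k$. There we have $\Phi_k\le1$, and also $\int\Phi_k\le4\|g_1\|_\infty\|g_2\|_1\le72$. By the choice of $d$, the density $z_{k+1}$ is located at $p_{k+1}$. This completes the induction.

{\bf The conclusion.} The unit interval $I(p_k)$ has $z_k$-mass at least $\frac12(1-\eps)$, which gives the lower bound in the lemma. For the convergence, put
\[
 \lambda:=\sup_{r>0}\ \limsup_{k\to\infty}\ \sup_{|x|\le r}z_k(x).
\]
Since $p_k\to\infty$, we have $\lambda\le\eps$. For $|x|\le r$ and any $R>0$,
\[
 g_i*z_k(x)\le6\sup_{|y|\le r+R}z_k(y)+\sup_{|y|\ge R}g_i(y).
\]
As $g_i$ vanishes at infinity, $\limsup_k\sup_{|x|\le r}\Phi_k(x)\le144\lambda^2$. By \eqref{eq:zbound}, $\lambda\le2(432\lambda^2)^d\le864\lambda^2$. Since $\lambda<1/864$, this forces $\lambda=0$.\qed

\subsection{Proof of Lemma~\ref{lem:noescape}}

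Write $M_g(r):=\int_{-r}^rg$, and define
\[
 Sg:=(f*g*f)^2 .
\]
The map $S$ preserves $\cN_\Delta$: attach a pendant edge to each terminal, and take two copies of the result in parallel. We first find $r_0$, $C_1$ and finite constants $C(r)$ such that, for all $g\in\cN_\Delta$,
\begin{align}
 M_g(r)&\le C(r)M_g(r_0)\qquad\text{for all }r>0,\label{eq:harnack}\\
 M_{Sg}(r_0)&\le C_1M_g(r_0)^2 .\label{eq:square}
\end{align}

{\bf The case $K<\infty$.} Join the terminals by a path with $n\ge2$ edges. Then $\varphi_{o'}$ has density proportional to $f^{*n}g$, where $f^{*n}$ is the $n$-fold convolution of $f$. By the hypothesis,
\[
 \mathbb E|\varphi_{o'}|\le nK_0,\qquad K_0:=L+p(K-L)<K .
\]
Fix $K_0<K_1<K_2<K$. Markov's inequality gives
\[
 \int_{-nK_1}^{nK_1}f^{*n}g\ge\Bigl(1-\frac{K_0}{K_1}\Bigr)\int f^{*n}g .
\]
The function $f^{*n}$ is bounded, and by (A1) it is bounded below on $[-nK_2,nK_2]$. So $M_g(nK_2)\le C'_nM_g(nK_1)$, with $C'_n$ independent of $g$. Choose $n_0\ge2$ such that $nK_2\ge(n+1)K_1$ for all $n\ge n_0$. Iterating gives \eqref{eq:harnack} with $r_0:=n_0K_1$.

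On $[-r_0,r_0]$ we have $f*g*f\le\|f*f\|_\infty M_g(r_0+2K)$. So \eqref{eq:square} follows from \eqref{eq:harnack}.

{\bf The case $K=\infty$.} Put $r_0:=L$ and $f_L:=f\one_{[-L,L]}$. Joining the terminals by a single edge, the hypothesis gives $\int fg\le\frac65\int f_Lg$. Since $f$ is bounded below on compact sets, \eqref{eq:harnack} follows.

Now join the terminals of the network of $Sg$ by a single edge. With probability at least $1-5p=\frac16$, this edge and the four pendant edges added in forming $Sg$ all have gradients of absolute value less than $L$. Hence
\[
 \int f\,Sg\le6\int f_L\,(f_L*g*f_L)^2\le6\cdot2L\bigl(2L\,M_g(3L)\bigr)^2 .
\]
Together with \eqref{eq:harnack} and the lower bound for $f$ on $[-L,L]$, this gives \eqref{eq:square}.

{\bf Making the bound uniform.} Fix $\eta\in(0,K)$. By (A1), there is $c>0$ with $f*f\ge c$ on $[-\eta,\eta]$. Let $J$ be any interval of length $\eta$, and put
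\[
 R(g):=\frac{\int_Jg}{M_g(r_0)} .
\]
On $J$ we have $Sg\ge(c\int_Jg)^2$. So \eqref{eq:square} gives
\[
 R(Sg)\ge\kappa R(g)^2,\qquad\kappa:=c^2\eta/C_1,
\]
and $\kappa$ does not depend on $J$. By \eqref{eq:harnack}, $R^*:=\sup_{g\in\cN_\Delta}R(g)$ is finite. Since $S$ preserves $\cN_\Delta$, we get $R^*\ge\kappa(R^*)^2$. Hence $R^*\le1/\kappa$, which proves the lemma.\qed

\section{Discussion and open questions}

{\bf Lattice domains.} Theorem~\ref{thm:main} settles the question for the class of all bounded-degree graphs, but it does not decide it for narrower classes. Our counterexamples contain exponentially branching trees, and their degree bound depends on the potential. On the torus, by contrast, the estimate holds for double-well potentials too \cite[Theorem~3.2]{MP}. We do not know whether it holds for potentials that are not centred on boxes, or on arbitrary finite domains, of $\mathbb Z^d$ with zero boundary values. A positive answer would have to use more of the geometry than planarity and bounded degree.

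{\bf Recognizing centred potentials.} The criterion involves all networks. Proposition~\ref{prop:examples} and Theorem~\ref{thm:temperature} turn it into a condition on $U$ itself in many cases, but not in all. Is there a centred potential which is not monotone and whose weight is not positive definite, even after modification on a null set? Is it enough to test series--parallel networks?

{\bf Constants.} For monotone potentials, Theorem~\ref{thm:monotone} bounds the joint density of the gradients on a forest by a constant per edge times the product of the weights. We have not proved this for general centred potentials. Nor do we know whether the number $\frac16$ in Theorem~\ref{thm:main}(b) can always be replaced by any $p<1$ when $K=\infty$.

\begin{thebibliography}{9}

\bibitem{BO} A.~N. Berker and S.~Ostlund, \emph{Renormalisation-group calculations of finite systems: order parameter and specific heat for epitaxial ordering}, J. Phys. C \textbf{12} (1979), 4961--4975.

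\bibitem{BCS} S.~Buchholz, C.~Cotar and F.~Schweiger, \emph{Gradient Gibbs measures with non-convex potentials and the universality class of the Gaussian Free Field}, arXiv:2608.14526 (2026).

\bibitem{CAP} O.~Cohen-Alloro and R.~Peled, \emph{Rarity of extremal edges in random surfaces and other theoretical applications of cluster algorithms}, Ann. Appl. Probab. \textbf{30} (2020); arXiv:1711.00259.

\bibitem{ES} R.~G. Edwards and A.~D. Sokal, \emph{Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm}, Phys. Rev. D \textbf{38} (1988), 2009--2012.

\bibitem{JVW} F.~Jaeger, D.~L. Vertigan and D.~J.~A. Welsh, \emph{On the computational complexity of the Jones and Tutte polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{108} (1990), 35--53.

\bibitem{MaP} A.~Magazinov and R.~Peled, \emph{Concentration inequalities for log-concave distributions with applications to random surface fluctuations}, Ann. Probab. \textbf{50} (2022); arXiv:2006.05393.

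\bibitem{MP} P.~Mi\l o\'s and R.~Peled, \emph{Delocalization of two-dimensional random surfaces with hard-core constraints}, Comm. Math. Phys. \textbf{340} (2015), 1--46.

\bibitem{Sellke} M.~Sellke, \emph{Localization of random surfaces with monotone potentials and an FKG-Gaussian correlation inequality}, arXiv:2402.18737 (2024).

\end{thebibliography}
\end{document}
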